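\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cH}{\mathcal H}
\newcommand{\sP}{\mathscr P}
\newcommand{\sE}{\mathscr E}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbE}{\mathbb E}
\newcommand{\Un}{\mathrm U}
\newcommand{\PU}{\mathbb P\mathrm U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\kb}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Ad}{Ad}
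\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\title[The optimal range of the Dixmier--Douady invariant]{The Optimal Range of the Dixmier--Douady Invariant of Parametrized Spin Chains and Its Completeness for Finite-Range Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spiegel assigned a class in $\check H^3(X;\bbZ)$ to a family of pure states of a spin chain, assuming that the family is locally produced from a product state by suitably continuous automorphisms. We replace this hypothesis by a weaker condition on one real-valued function, the min-entropy $S$ of a half chain. The class exists for every weak*-continuous family along which $S$ is finite and jumps by less than $\log 2$, and it classifies such families over every paracompact Hausdorff space. The constant is optimal: once jumps of exactly $\log 2$ are allowed, the generator over $\bbS^3$ can be unwound.

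The original hypothesis holds precisely when $S$ is finite and continuous, and precisely when the states are gapped ground states of a continuous family of interactions with bounded surface energy. Over compact spaces, the class is also a complete invariant of termwise continuous families of gapped Hamiltonians of strictly finite range. This holds at every fixed on-site dimension, without translation invariance or ancillas.
\end{abstract}

\maketitle

\section{Introduction}

An experimenter who studies a magnet has knobs to turn, such as the pressure or the direction of an applied field. The ground state may be unremarkable at every setting, while the collection of all ground states is twisted in a way that no deformation can undo. For a chain of quantum spins, the twist is measured by a degree three cohomology class on the space of settings. This paper determines how discontinuous the entanglement of a family may be before that class ceases to exist. It also shows that the class is the only obstruction to deforming one family into another, both for states and for finite-range Hamiltonians.

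\subsection{Motivation and Historical Background}

Kitaev's conjecture predicts that gapped bosonic chains parametrized by a space $X$ are classified by $H^3(X;\bbZ)$. Kapustin and Spodyneiko \cite{KSp} and Kapustin and Sopenko \cite{KSo} constructed a de Rham class for smooth families, and a solvable nontrivial model over $\bbS^3$ appeared in \cite{WQ}.

Spiegel \cite{Sp}, inspired by Ogata's work on split states (see \cite{Og}), obtained an integral class by $C^*$-algebraic methods. Write the quasi-local algebra as
\[
\fA=\bigotimes_{v\in\bbZ}M_{n_v}(\bbC)=\fA_L\otimes\fA_R,\qquad n_v\ge2,
\]
where $\fA_L$ contains the sites $v\le0$ and $\fA_R$ the sites $v\ge1$. By a \emph{family} we mean a weak*-continuous map $\omega$ from $X$ to the pure state space $\sP(\fA)$. Spiegel assumes that there are pure states $\omega_L,\omega_R$ of the two halves and an open cover $(O_i)$ of $X$ such that
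\begin{equation}\label{eq:data}
\omega_x=(\omega_L\otimes\omega_R)\circ(\alpha_{i,x}\otimes\beta_{i,x})\circ\eta_{i,x}\qquad(x\in O_i).
\end{equation}
Here $\alpha_i$ and $\beta_i$ are strongly continuous families of automorphisms of the halves, and $\eta_i$ is a norm-continuous family of inner automorphisms. His class comes from the projective unitaries that implement $\beta_{i,x}\circ\beta_{j,x}^{-1}$ in the GNS representation of $\omega_R$. He asks for conditions on gapped Hamiltonians that imply \eqref{eq:data}, and leaves open whether the class is complete.

Later work has concentrated on smooth families and on matrix product states. Artymowicz, Kapustin and Sopenko \cite{AKS} refined the de Rham class of a smooth invertible family to an integral one. They also mention an approach to continuous families communicated by Ogata. Translation invariant injective matrix product states, of all physical dimensions taken together, form a space of weak homotopy type $K(\bbZ,2)\times K(\bbZ,3)$ \cite{SQ}. Kubota \cite{Ku} constructed Kitaev's spectrum, and its one-dimensional space is a $K(\bbZ,3)$. His families are smooth, his interactions have infinite range, and he adds unboundedly many degrees of freedom per unit length. De Roeck, Fraas and Carvalho \cite{DFC} proved that each gapped ground state of a finite-range chain is short-range entangled. At the other extreme, Spiegel and Pflaum \cite{SP} proved that $\sP(\fA)$ is weakly contractible, so weak* continuity alone cannot support the invariant.

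\subsection{Outline and Main Results}

For $\omega\in\sP(\fA)$ define
\[
\lambda(\omega)=\sup_{\phi\in\sP(\fA_L),\ \psi\in\sP(\fA_R)}\Big(1-\tfrac14\|\omega-\phi\otimes\psi\|^2\Big),\qquad S(\omega)=-\log\lambda(\omega).
\]
The state is \emph{split} if $S(\omega)<\infty$. In that case $\lambda(\omega)$ is the largest Schmidt weight across the cut, and $S(\omega)$ is the min-entropy of a half chain. A family of split states is \emph{regular} if $x\mapsto S(\omega_x)$ is continuous. It is \emph{tame} if
\begin{equation}\label{eq:tame}
\limsup_{y\to x}S(\omega_y)<S(\omega_x)+\log2\qquad\text{for every }x\in X.
\end{equation}
A tame homotopy is a tame family over $X\times[0,1]$.

Section \ref{sec:background} collects background, and Section \ref{sec:powers} proves the parametrized form of Powers' transitivity theorem that we need. In Section \ref{sec:invariant} we construct the invariant of a tame family. Section \ref{sec:bundles} then proves our main result.

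\begin{maintheorem}\label{thm:A}
Let $X$ be paracompact Hausdorff.
\begin{enumerate}
\item[(a)] Every tame family $\omega$ over $X$ has a class $\kappa(\omega)\in\check H^3(X;\bbZ)$, natural under pullback. It is Spiegel's class whenever \eqref{eq:data} holds.
\item[(b)] The map $\kappa$ is a bijection from tame homotopy classes onto $\check H^3(X;\bbZ)$.
\item[(c)] Some regular family over $\bbS^3$, whose class is a generator, is deformed to a constant by a weak*-continuous homotopy along which $0\le S\le\log2$. Thus Spiegel's class has no homotopy invariant extension if equality is allowed in \eqref{eq:tame}.
\end{enumerate}
\end{maintheorem}

Section \ref{sec:gapped} turns to Hamiltonians. An \emph{interaction} assigns a self-adjoint $\Phi(I)\in\fA_I$ to each finite interval $I$. Put
\[
\|\Phi\|_v=\sum_{I\ni v}\|\Phi(I)\|,\qquad\|\Phi\|=\sup_v\|\Phi\|_v,\qquad\delta_\Phi(A)=i\sum_I[\Phi(I),A].
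\]
Let $\sQ$ be the space of pairs $(\Phi,\omega)$ such that $\|\Phi\|<\infty$, $\omega\in\sP(\fA)$, and
\begin{equation}\label{eq:gap}
-i\,\omega(A^*\delta_\Phi(A))\ge\omega(A^*A)-|\omega(A)|^2\qquad\text{for all local }A.
\end{equation}
Thus $\omega$ is a gapped ground state, in units where the gap is at least one. We topologize $\sQ$ by the seminorms $\|\cdot\|_v$ and the weak* topology. If a continuous family of interactions has unique ground states, then their weak* continuity is automatic, because limits of ground states are ground states. The next theorem answers Spiegel's question.

\begin{maintheorem}\label{thm:B}
For a family $\omega$ over any topological space $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] There are data satisfying \eqref{eq:data}.
\item[(b)] The family is regular.
\item[(c)] There is a continuous map $X\to\sQ$ of the form $x\mapsto(\Phi_x,\omega_x)$.
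\end{enumerate}
\end{maintheorem}

Tame families need not be regular (Section \ref{subsec:example}), so Theorem \ref{thm:A} covers strictly more families than \eqref{eq:data}.

Finally, let $\sQ_m\subset\sQ$ consist of the pairs with $\|\Phi\|\le m$ and $\Phi(I)=0$ for $|I|>m$. A \emph{finite-range system} over $X$ is a continuous map $X\to\sQ_m$ for some $m$. A homotopy is a finite-range system over $X\times[0,1]$. In Section \ref{sec:finite} we prove the following.

\begin{maintheorem}\label{thm:C}
Suppose that $n_v=n\ge2$ for all $v$, and let $X$ be compact Hausdorff. Then $\kappa$ is a bijection from homotopy classes of finite-range systems over $X$ onto $\check H^3(X;\bbZ)$.
\end{maintheorem}

No stacking is used in Theorem \ref{thm:C}, and the range, strength and gap are controlled uniformly. It has two limitations. Continuity is term by term and need not be uniform along the chain, so Theorem \ref{thm:C} neither contains nor follows from Kubota's theorem. Also, the gap is that of the specified ground state, and ground states in other superselection sectors are not excluded.

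\section{Mathematical Background}\label{sec:background}

We fix notation and record the standard results to be used.

\subsection{States and Representations}

For $J\subset\mathbb R$, let $\fA_J$ be the algebra of the sites in $J$, and let $\Lambda_N=(-N,N]$. The \emph{vacuum} $\omega^0=\omega^0_L\otimes\omega^0_R$ puts every site in its first basis vector. Its GNS representation is
\[
(\cH,\pi^0,\Omega^0)=(\cH_L\otimes\cH_R,\ \pi^0_L\otimes\pi^0_R,\ \Omega_L\otimes\Omega_R).
\]
Let $q_v$ project onto the complement of the first basis vector at site $v$, and let $P_N=\prod_{v\in\Lambda_N}(1-q_v)$. ``Product state'' always refers to the cut between $0$ and $1$. We write $(A\cdot\omega)(B)=\omega(A^*BA)/\omega(A^*A)$. The following facts can be found in \cite[Sections 2.3, 3.2, 5.2]{Sp} and \cite{Pe}.

\begin{enumerate}
\item[(P1)] (Kadison transitivity.) In an irreducible representation, a bounded self-adjoint $T$ agrees on any given finite-dimensional subspace with a self-adjoint element of the algebra of norm at most $\|T\|$. Equivalent pure states differ by an inner automorphism.
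\item[(P2)] For pure states with unit vectors $\Psi,\Omega$ in one irreducible representation, $1-\frac14\|\psi-\omega\|^2=|\ip{\Psi,\Omega}|^2$. Inequivalent pure states are at distance $2$.
\item[(P3)] A net of states $\omega_y$ converges weak* to a pure state $\omega$ if $\omega_y(A)\to0$ for all $A\ge0$ with $\omega(A)=0$. (The kernel of $\omega$ is the sum of its Gelfand ideal and the adjoint of that ideal.)
\item[(P4)] On the pure states $\psi$ with $\|\psi-\omega^0\|<2$, there is a norm-continuous choice of unitaries $Y_\psi\in\fA$ with $\psi=Y_\psi\cdot\omega^0$.
\item[(P5)] With the strong topology, $\Aut(\fA)$ is a topological group. It acts continuously by conjugation on the inner automorphisms with the norm topology.
\end{enumerate}

Unitary groups of Hilbert spaces carry the strong operator topology. Representations on a fixed Hilbert space carry the topology of pointwise strong convergence.

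\begin{lemma}\label{lem:intertwiner}
Let $\pi_y$ and $\tilde\pi_y$ be continuous families of irreducible representations, and let $G_y$ be unitaries with $\Ad(G_y)\circ\pi_y=\tilde\pi_y$. If $G_y\xi\to G_x\xi$ as $y\to x$ for one vector $\xi\neq0$, then $G_y\to G_x$.
\end{lemma}

\begin{proof}
We have $G_y\pi_x(A)\xi=\tilde\pi_y(A)G_y\xi+o(1)\to G_x\pi_x(A)\xi$, and $\xi$ is cyclic.
\end{proof}

\subsection{Partitions of Unity and \v{C}ech Cohomology}

A property of pairs $(M,x)\in\mathbb N\times X$ holds \emph{eventually} if each point has a neighborhood $O$ and an $M_0$ such that it holds for all $x\in O$ and $M\ge M_0$.

\begin{lemma}\label{lem:pou}
Let $X$ be metrizable.
\begin{enumerate}
\item[(a)] Let $C_x$ be nonempty convex subsets of a Banach space such that $\{x:c\in C_x\}$ is open for every $c$. Then there is a continuous choice of $c_x\in C_x$.
\item[(b)] If a property holds eventually, then there is a continuous $\nu:X\to[1,\infty)$ such that it holds whenever $M\ge\nu(x)-1$.
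\end{enumerate}
\end{lemma}

\begin{proof}
Use a partition of unity to combine local constant choices of $c$, respectively of $M_0+1$.
\end{proof}

In (b) we call $w_M=\max(0,1-|\nu-M|)$ the \emph{weights} for the property. They sum to one, and at each point only one weight, or two consecutive weights, are nonzero.

The unitary group and the unit sphere of an infinite-dimensional separable Hilbert space are contractible. If $\tilde\Gamma\to\Gamma$ is a central extension of topological groups by $\Un(1)$ with local sections, and $\tilde\Gamma$ is contractible, then the connecting map
\begin{equation}\label{eq:DD}
\check H^1(X;\Gamma)\longrightarrow\check H^2(X;\Un(1))\cong\check H^3(X;\bbZ)
\end{equation}
is a bijection for paracompact Hausdorff $X$; see \cite{DD} and \cite[Section 4.1]{Br}.

\subsection{Dynamics}

If $\|\Phi\|<\infty$, then the closure of $\delta_\Phi$ on the local algebra generates an automorphism group $\tau^\Phi$ \cite{Ki}. Indeed, let $\delta_N$ be the inner derivation given by the terms inside $\Lambda_N$. For $A\in\fA_{\Lambda_N}$ and real $\eps$,
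\[
\|(1-\eps\delta_\Phi)(1-\eps\delta_N)^{-1}A-A\|\le4|\eps|\,\|\Phi\|\,\|A\|,
\]
which gives the range condition of the Lumer--Phillips theorem. By the Trotter--Kato theorem, $\tau_t^\Phi(A)$ is jointly continuous in $(\Phi,t)$. Condition \eqref{eq:gap} says that the GNS Hamiltonian satisfies $H\Omega=0$ and $H\ge1-\kb{\Omega}$.

Let $W=\sum_{I\supset\{0,1\}}\Phi(I)$. Deleting these terms from $\Phi$ gives a dynamics $\tau^\circ$ that preserves $\fA_L$ and $\fA_R$. It is implemented by $H^\circ=H-\pi(W)$. We refer to \cite{BR} for these matters.

\section{Topological Properties of Pure State Space}\label{sec:powers}

Powers proved that automorphisms act transitively on the pure states of a UHF algebra \cite{Po}. We need to choose the automorphism continuously. We follow the back-and-forth method of \cite{Po,KOS} and carry out each step in families.

Let $\fB=\fA_R$ and $\fB_N=\fA_{[1,N]}$; everything applies equally to $\fA_L$. Fix a metrizable space $X$ and a family $\phi:X\to\sP(\fB)$ with GNS vectors $\Omega_x$. In this section we omit representations from the notation. A \emph{vector field} is a map $x\mapsto C_x\Omega_x$ with $C:X\to\fB$ norm-continuous. Vector fields form a module over $C(X,\fB)$, and their inner products are continuous functions.

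\subsection{Almost Orthogonal Vector Fields}

The subspace used in the first lemma is of the kind constructed in \cite{CMW}.

\begin{lemma}\label{lem:rank}
Let $k\le m$ and $r\ge1$, and let $E\in M_k(\bbC)$ be a projection of rank at least $4r$. There is an operator $T=(E\otimes1)T$ on $\bbC^k\otimes\bbC^m$ that sends each nonzero vector of Schmidt rank at most $r$ to a vector of Schmidt rank greater than $r$.
\end{lemma}

\begin{proof}
Regard vectors as $k\times m$ matrices. Let $\mathcal V$ be defined by $\sum_ii^sz_{i,i+d}=0$ for all $d$ and all $0\le s<r$. Its codimension is at most $2rm$. By Vandermonde's determinant, each nonzero diagonal of $z\in\mathcal V$ has more than $r$ nonzero entries. If $z\neq0$, the nonzero diagonal with largest $d$ gives an invertible triangular submatrix of size $r+1$. The intersection of $\mathcal V$ with the range of $E\otimes1$ has dimension at least $2rm$. Take $T$ with kernel $\mathcal V$ and range inside this intersection.
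\end{proof}

\begin{lemma}\label{lem:orth}
Let $\Xi^1,\Xi^2$ be unit vector fields, let $E\in\fB_N$ be a nonzero projection, and let $0<\eps<1$. There is a unit vector field $\Psi=E\Psi$ with $|\ip{\Psi,B\Xi^j}|\le\eps\|B\|$ for all $B\in\fB_N$ and $j=1,2$.
\end{lemma}

\begin{proof}
After increasing $N$ by one, write $E=E_0+E_1$ with nonzero projections in $\fB_N$. Let $\tr$ be the tracial state and $c=4/\min_i\tr E_i$. Let $\sigma_x$ be the average of the vector states of $\Xi_x^1$ and $\Xi_x^2$. For $M>N$, let $\varrho_M\in\fA_{(N,M]}$ be the density of $\sigma$ on this algebra with respect to $\tr$. Let $R_M$ be the spectral projection of $\varrho_M$ for $[0,2c]$.

We claim that $\|R_M\Xi^j\|\le\eps/2$ holds eventually. On $\fA_{(N,\infty)}$ the state $\sigma_x$ is of type I, hence disjoint from $\tr$. Given $\delta>0$, Kaplansky's theorem provides a local positive contraction $Q$ in this algebra with $\tr Q<\delta$ and $\sigma_x(1-Q)<\delta$. The second inequality persists near $x$. There, as soon as $Q\in\fB_M$,
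\[
\sigma(R_M)=\tr(R_M\varrho_MQ)+\tr(R_M\varrho_M(1-Q))\le(2c+1)\delta .
\]
This proves the claim.

Put $F_M=f(\varrho_M)$, where $f$ is continuous, equals $0$ on $[0,c]$, and equals $1$ on $[2c,\infty)$. In $\fB_M\cong M_k(\bbC)$ the rank of $F_M$ is at most $r=\lfloor k/c\rfloor$, and we only consider $M$ for which $r\ge1$. Apply Lemma \ref{lem:rank} to $E_{M\bmod2}$, with $\bbC^m$ a long block of sites following $M$, to obtain $T_M\in\fB$. Define the vector field
\[
\Psi_M=(1-F_M)T_MF_M\Xi^1 .
\]
The range of $F_M$ contains the kernel of $1-F_M$ and consists of vectors of Schmidt rank at most $r$. Hence the matrices $(1-F_M)T_MF_M$ and $F_M$ have the same kernel. Wherever the claimed inequality holds, we have $F_M\Xi^1\neq0$ and therefore $\Psi_M\neq0$. Since $R_M\Psi_M=\Psi_M$ and $R_M$ commutes with $\fB_N$, at those points we also have
\[
|\ip{\Psi_M,B\Xi^j}|\le\tfrac\eps2\|B\|\,\|\Psi_M\|.
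\]
Finally, $\Psi_M$ lies in the range of $E_{M\bmod 2}$, so $\Psi_M\perp\Psi_{M+1}$. Take weights for the claim and normalize $\sum_Mw_M\Psi_M$.
\end{proof}

\begin{lemma}\label{lem:imitate}
Let $\psi:X\to\sP(\fB)$ be a second family and let $\eta:X\to(0,1)$ be continuous. There is a unit vector field $\Psi\perp\Omega$ such that
\[
|\ip{\Psi_x,B\Psi_x}-\psi_x(B)|\le\eta(x),\qquad|\ip{\Psi_x,B\Omega_x}|\le\eta(x)
\]
for all $N\le1/\eta(x)$ and all contractions $B\in\fB_N$.
\end{lemma}

\begin{proof}
Put $\Psi^0=\Omega$ and define $\Psi^M$ recursively. Let $\varrho_x$ be the density matrix of $\psi_x$ on $\fB_M$. For a large $M'$, regard $z_x=\sum_a\varrho_x^{1/2}e_a\otimes e_a$ as a unit vector of the first $M'$ sites. It is continuous in $x$. Fix a unit vector $e$ of these sites. Apply Lemma \ref{lem:orth} to $\Omega$, $\Psi^{M-1}$, $E=\kb e$ and $\eps=2^{-M}$, and multiply the result by $|z_x\rangle\langle e|$. This gives a unit vector field such that, for contractions $B\in\fB_M$,
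\[
\ip{\Psi^M,B\Psi^M}=\psi(B),\qquad|\ip{\Psi^M,B\Omega}|\le2^{-M},\qquad|\ip{\Psi^M,B\Psi^{M-1}}|\le2^{-M}.
\]
Form $\sum_M\sqrt{w_M}\,\Psi^M$, subtract its component along $\Omega$, and normalize. Suppose the least index $M$ with $w_M(x)\ne0$ is at least $5$. Then both errors at $x$ are at most $C2^{-M}$ on the unit ball of $\fB_M$, with $C$ an absolute constant. So it suffices to use weights for the property that $M\ge\max(5,1/\eta)$ and $C2^{-M}\le\eta$.
\end{proof}

\subsection{A Parametrized Transitivity Theorem}

The weak* topology on states is induced by the metric $d(\phi,\psi)=\sum_{N\ge1}2^{-N}\|(\phi-\psi)|_{\fB_N}\|$.

\begin{proposition}\label{prop:transport}
Let $\mathcal F$ be a finite set of continuous maps $X\to\fB$ and let $\eps>0$. There is a continuous $\delta:X\to(0,\infty)$ with the following property. For all families $\phi,\psi$ with $d(\phi,\psi)<\delta$, and every continuous $\delta'>0$, there is a continuous self-adjoint $K:X\to\fB$ such that
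\[
d(e^{i\pi K}\cdot\phi,\psi)<\delta'\qquad\text{and}\qquad\|[K,F]\|<\eps\quad(F\in\mathcal F)
\]
at every point. If $\mathcal F$ is empty, no bound on $d(\phi,\psi)$ is needed.
\end{proposition}

\begin{proof}
Choose $\nu$ for the property that $\dist(F_x,\fB_M)<\eps/4$ for all $F\in\mathcal F$. Put $\theta=(\eps/12)^2$ and $\delta=2^{-\nu}\theta$. Take $\Psi$ from Lemma \ref{lem:imitate}, with $\eta\le\min(\theta/3,1/\nu)$ so small that the state of $\Psi$ is within $\delta'/2$ of $\psi$ in the metric $d$. The fields $\Theta_\pm=(\Omega\pm\Psi)/\sqrt2$ are orthonormal.

Fix $x$ and put $N=\lfloor\nu(x)\rfloor$. Then $|\ip{\Theta_+,B\Theta_-}|\le\theta\|B\|$ for $B\in\fB_N$. Write the GNS space as $\bbC^k\otimes\cH'$, where $\fA_{(N,\infty)}$ acts irreducibly on $\cH'$. By Uhlmann's formula \cite{Uh}, the reduced density matrices $\varrho_\pm$ of $\Theta_\pm$ on $\cH'$ satisfy $\|\varrho_+^{1/2}\varrho_-^{1/2}\|_1\le\theta$. By the Fuchs--van de Graaf inequality \cite{FG}, some projection $Q$ on $\cH'$ has
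\[
\|Q\Theta_+\|^2+\|(1-Q)\Theta_-\|^2=1-\tfrac12\|\varrho_+-\varrho_-\|_1\le\theta .
\]
Since $\varrho_\pm$ have finite rank, (P1) gives a self-adjoint contraction $K_0\in\fA_{(N,\infty)}$ acting as $Q$ on $\Theta_\pm$. Let $P$ project onto the span of $\Theta_\pm$ and put $D=\kb{\Theta_-}-K_0$, so that $\|DP\|\le\sqrt\theta$. Applying (P1) to $DP+PD-PDP$ gives a self-adjoint $K_1\in\fB$ with $K_1P=DP$ and $\|K_1\|\le\eps/4$. Then $K=K_0+K_1$ satisfies $K\Theta_+=0$, $K\Theta_-=\Theta_-$, and $\|[K,F_x]\|<\eps$. If $\mathcal F$ is empty, (P1) gives such a $K$ directly.

The conditions
\[
\|K\Theta_+\|+\|(K-1)\Theta_-\|<\delta'/20,\qquad\|[K,F]\|<\eps\quad(F\in\mathcal F)
\]
are convex in $K$ and open in $x$. By Lemma \ref{lem:pou} they have a continuous self-adjoint solution. The spectral theorem gives $\|e^{i\pi K}\Omega-\Psi\|<\delta'/4$, and the result follows.
\end{proof}

\begin{theorem}\label{thm:powers}
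There is a strongly continuous map $\beta:\sP(\fB)\times[0,1]\to\Aut(\fB)$ with $\beta_{\phi,0}=\id$ and $\omega_R^0\circ\beta_{\phi,1}=\phi$. In particular, $\sP(\fB)$ is contractible.
\end{theorem}

\begin{proof}
Let $X=\sP(\fB)$, let $\chi_{-1}$ be the identity family, and let $\chi_0$ be the constant family $\omega_R^0$. Fix a dense sequence $(B_j)$ in $\fB$ and put $U_{-1}=U_0=1$. We construct
\[
U_n=e^{i\pi K_n}U_{n-2},\qquad\chi_n=e^{i\pi K_n}\cdot\chi_{n-2}\qquad(n\ge1).
\]
Let $\mathcal F_1=\varnothing$. For $n\ge2$ let $\mathcal F_n=\{B_j,\,U_{n-2}B_jU_{n-2}^*:j\le n\}$, and let $\delta_n\le2^{-n}$ be a function given by Proposition \ref{prop:transport} for $(\mathcal F_n,2^{-n})$. The function $\delta_{n+1}$ is known before step $n$. At that step, apply the proposition to $\chi_{n-2}$ and $\chi_{n-1}$ with $\delta'=\delta_{n+1}$. We get $d(\chi_n,\chi_{n-1})<\delta_{n+1}$, which is the hypothesis of the next step.

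Concatenate the paths $s\mapsto\Ad(e^{i\pi sK_n}U_{n-2})^{-1}$ for odd $n$ into one path over $[0,1)$. For $n\ge\max(j,2)$, the images of $B_j$ under the $n$th path and under its inverse move by at most $\pi2^{-n}$, uniformly on $X$. Hence the concatenation extends to a strongly continuous map $\gamma:X\times[0,1]\to\Aut(\fB)$. The even $n$ give a second such map $\gamma'$. Since $d(\chi_n,\chi_{n-1})\to0$, we have $\phi\circ\gamma_{\phi,1}=\omega^0_R\circ\gamma'_{\phi,1}$. Take $\beta=\gamma'\circ\gamma^{-1}$.
\end{proof}

\section{A Phase Invariant for Tame Families}\label{sec:invariant}

When split states converge weak* to a split state, some entanglement may escape to the two ends of the chain. If less than $\log2$ escapes, then the escaping part has a unique leading Schmidt vector. This observation drives the construction.

\subsection{Entanglement under Weak* Limits}

By (P2), a split state $\omega$ is represented by a unit vector $\Omega$ in a product $\pi=\pi^L\otimes\pi^R$ of irreducible representations. Restriction to each half and Schur's lemma show that a unitary intertwining two such products has the form $U\otimes V$. Thus
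\[
s_\omega(A)=\sup_{\|\xi\|=\|\eta\|=1}|\ip{\xi\otimes\eta,\pi(A)\Omega}|
\]
is a well-defined seminorm on $\fA$. It satisfies $s_\omega(A)^2\le\omega(A^*A)$, and $s_\omega(Y)^2=\lambda(Y\cdot\omega)$ for unitary $Y$.

\begin{lemma}\label{lem:key}
Let $\omega_y$ be a net of split states converging weak* to a split state $\omega$. Then for all $A\in\fA$,
\[
s_{\omega_y}(A)^2=\frac{\lambda(\omega_y)}{\lambda(\omega)}\,s_\omega(A)^2+o(1).
\]
\end{lemma}

\begin{proof}
First let $\omega=\omega^0$ and $A\in\fA_{\Lambda_N}$. Applying $P_N$ to the vector of $\omega_y$ gives the vacuum vector of $\Lambda_N$ tensored with a vector of the remaining sites. The largest Schmidt coefficient is multiplicative, so $s_{\omega_y}(AP_N)=s_\omega(A)s_{\omega_y}(P_N)$. Since $\omega_y(P_N)\to1$, we obtain
\[
s_{\omega_y}(A)=s_{\omega_y}(1)s_\omega(A)+o(1).
\]
This extends to all $A$ by density, and to all product states $\omega$ by Theorem \ref{thm:powers}.

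In general, choose a unitary $Y$ such that $Y\cdot\omega$ is a product state. The case just proved, applied to $Y\cdot\omega_y$ and $AY^*$, gives $s_{\omega_y}(A)=s_{\omega_y}(Y)s_\omega(A)+o(1)$. Taking $A=1$ identifies the factor $s_{\omega_y}(Y)$ up to $o(1)$.
\end{proof}

If $\lambda=\lambda(\omega)>\frac12$, then $\Omega=\sqrt\lambda\,\xi\otimes\eta+\Omega^\perp$ with $\Omega^\perp\in\xi^\perp\otimes\eta^\perp$. The \emph{leading vectors} $\xi$ and $\eta$ are unique up to phase. Denote their states by $\omega^L$ and $\omega^R$.

\begin{lemma}\label{lem:leading}
The maps $\omega\mapsto\omega^L$ and $\omega\mapsto\omega^R$ are weak*-continuous on $\{\lambda>\frac12\}$.
\end{lemma}

\begin{proof}
Let $\omega_y\to\omega$ in this set, and let $B\in\fA_R$ be positive with $\omega^R(B)=0$. For small $t>0$, the element $A=1+tB$ fixes $\eta$, preserves $\eta^\perp$, and has $\|\pi(A)\Omega^\perp\|<\sqrt\lambda$. Thus $s_\omega(A)^2=\lambda(\omega)$. Pairing with the left leading vector of $\omega_y$ and using Lemma \ref{lem:key}, we find
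\[
\lambda(\omega_y)\big(1+2t\,\omega_y^R(B)\big)\le\lambda(\omega_y)\,\omega_y^R(A^2)\le s_{\omega_y}(A)^2=\lambda(\omega_y)+o(1).
\]
Hence $\omega_y^R(B)\to0$, and (P3) applies. The left half is symmetric.
\end{proof}

\subsection{Definition of the Invariant}

Let $\pi_x$ be a continuous family of irreducible representations on $\cH$, and let unit vectors $\Omega_x$ represent a family $\omega_x$. We do not assume that $\Omega_x$ is continuous. Nevertheless,
\begin{equation}\label{eq:weak}
\Omega_y-\ip{\Omega_x,\Omega_y}\Omega_x\longrightarrow0\quad\text{weakly as }y\to x.
\end{equation}
To see this, let $\Theta\perp\Omega_x$, and choose a self-adjoint $B$ with $\pi_x(B)\Omega_x=0$ and $\pi_x(B)\Theta=\Theta$. Then $|\ip{\Theta,\Omega_y}|\le\|\Theta\|\,\omega_y(B^2)^{1/2}+o(1)\to0$.

\begin{definition}
A \emph{frame} for a family of split states over an open set $O$ consists of continuous families $\pi_x^L,\pi_x^R$ of irreducible representations on $\cH_L,\cH_R$, and unit vectors $\Omega_x$ representing $\omega_x$ in $\pi_x=\pi_x^L\otimes\pi_x^R$, such that for every $x\in O$,
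\begin{equation}\label{eq:frame}
|\ip{\Omega_x,\Omega_y}|^2=\frac{\lambda(\omega_y)}{\lambda(\omega_x)}+o(1)\qquad\text{as }y\to x.
\end{equation}
\end{definition}

For a fixed unitary $Y\in\fA$, replace $\omega_y$ by $Y\cdot\omega_y$ and $\Omega_y$ by $\pi_y(Y)\Omega_y$. The left side of \eqref{eq:frame} changes by $o(1)$ because $\pi_y$ is continuous, and the right side does so by Lemma \ref{lem:key}. This substitution therefore preserves frames, tameness and regularity.

\begin{proposition}\label{prop:frames}
Let $\omega$ be a tame family over any topological space.
\begin{enumerate}
\item[(a)] Near every point there is a frame with $\pi_x=\pi^0\circ(\alpha_x\otimes\beta_x)$, where $\alpha$ and $\beta$ are strongly continuous.
\item[(b)] Given two frames over $O$, let $G_x=U_x\otimes V_x$ be the unitary intertwiner with $G_x\Omega_x=\tilde\Omega_x$. Then the classes of $U_x$ and $V_x$ in $\PU(\cH_L)$ and $\PU(\cH_R)$ are continuous.
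\end{enumerate}
\end{proposition}

\begin{proof}
(a) By the substitution above, we may assume that the state at the given point is a product state. Tameness then gives $\lambda(\omega_x)>\frac12$ in a neighborhood. Lemma \ref{lem:leading} and Theorem \ref{thm:powers} provide continuous $\alpha,\beta$ with $\omega_x^L\otimes\omega_x^R=\omega^0\circ(\alpha_x\otimes\beta_x)$. By (P2), $\omega_x$ is represented in $\pi_x$ by a vector with $\ip{\Omega^0,\Omega_x}=\lambda(\omega_x)^{1/2}$. Pairing \eqref{eq:weak} with $\Omega^0$ gives \eqref{eq:frame} at every point of the neighborhood.

(b) Fix $x$. The substitution does not change $G$, so we may assume that $\Omega_x=\xi\otimes\eta$. Near $x$, the number $\lambda_y=\lambda(\omega_y)$ is then bounded below by a constant greater than $\frac12$. Let $\eta_y$ be the right leading vector of $\Omega_y$, and let $p_y=|\ip{\eta,\eta_y}|^2$. By \eqref{eq:frame},
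\[
\lambda_y+o(1)=|\ip{\xi\otimes\eta,\Omega_y}|^2\le\lambda_yp_y+(1-\lambda_y)(1-p_y)=\lambda_y-(2\lambda_y-1)(1-p_y).
\]
Hence $p_y\to1$. The same argument in the second frame gives $|\ip{V_x\eta,V_y\eta_y}|\to1$. After adjusting phases we have $V_y\eta\to V_x\eta$, and Lemma \ref{lem:intertwiner} applies. The proof for $U$ is the same.
\end{proof}

\begin{definition}
Cover $X$ by frames for a tame family $\omega$, and let $G_{ij}=U_{ij}\otimes V_{ij}$ carry frame $j$ to frame $i$. The projective classes of the $V_{ij}$ form a continuous cocycle. By Proposition \ref{prop:frames}(b), its class in $\check H^1(X;\PU(\cH_R))$ does not depend on the frames. For paracompact Hausdorff $X$, we define $\kappa(\omega)\in\check H^3(X;\bbZ)$ to be its image under \eqref{eq:DD}.
\end{definition}

Tame families and frames pull back along continuous maps. Thus $\kappa$ is natural, and homotopy invariance of \v{C}ech cohomology makes it invariant under tame homotopies. The next proposition completes Theorem \ref{thm:A}(a), and gives the equivalence of (a) and (b) in Theorem \ref{thm:B}.

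\begin{proposition}\label{prop:data}
A family admits data \eqref{eq:data} if and only if it is regular. In that case $\kappa(\omega)$ is Spiegel's class, and the $\eta_i$ may be chosen to be implemented by norm-continuous unitaries.
\end{proposition}

\begin{proof}
Given the data, use (P5) to write $\omega_x=\psi_{i,x}\circ(\alpha_{i,x}\otimes\beta_{i,x})$, where $\psi_{i,x}$ is norm-continuous and equivalent to $\omega_L\otimes\omega_R$. Then $\lambda(\omega_x)=\lambda(\psi_{i,x})$ is positive and continuous. Realize the GNS representations $\pi_L,\pi_R$ of $\omega_L,\omega_R$ on $\cH_L,\cH_R$. By (P2), the ray of $\psi_{i,x}$ is continuous. Together with $\pi_L\circ\alpha_{i,x}$ and $\pi_R\circ\beta_{i,x}$, it therefore gives a frame. The transition maps satisfy $\Ad(V_{ij})\circ\pi_R=\pi_R\circ\beta_i\circ\beta_j^{-1}$, which is the equation defining Spiegel's cocycle.

Conversely, let $\omega$ be regular. The proof of Proposition \ref{prop:frames}(a) gives local frames for $Y\cdot\omega$, with $Y$ a fixed unitary and $\ip{\Omega^0,\Omega_x}\ne0$. The rays $\bbC\Omega_x$ are continuous by \eqref{eq:frame}. By (P4), there are norm-continuous unitaries $Y_x$ with
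\[
\omega_x=\omega^0\circ\Ad(Y_x^*)\circ(\alpha_x\otimes\beta_x)\circ\Ad(Y).
\]
Moving $\Ad(Y_x^*)$ to the right gives \eqref{eq:data}.
\end{proof}

\section{Fiber Bundles and the Classification of Tame Families}\label{sec:bundles}

We first treat regular families by means of a universal bundle. We then deform every tame family to a regular one, and end with the example that shows $\log2$ to be optimal.

\subsection{A Principal Bundle over the Split States}

Let $\sE$ be the set of split states, with the coarsest topology that contains the weak* topology and makes $\lambda$ continuous. It is metrizable, and regular families are exactly the continuous maps into $\sE$. Let $Z$ be the space of triples $(\pi^L,\pi^R,\Omega)$, consisting of irreducible representations on $\cH_L,\cH_R$ and a unit vector in $\cH$. Taking the vector state defines a continuous map $Z\to\sE$.

Let $\Gamma\subset\Un(\cH)$ be the group of unitaries $G=U\otimes V$. If $\ip{\Omega^0,G\Omega^0}\neq0$, then the compression of $G$ to $\Omega_L\otimes\cH_R$ is a nonzero multiple of $V$. Normalizing it gives a continuous choice of $V$, and hence of $U$. Thus $\Un(\cH_L)\times\Un(\cH_R)\to\Gamma$ is a central extension by $\Un(1)$ with local sections.

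\begin{proposition}\label{prop:universal}
The map $Z\to\sE$ is a principal $\Gamma$-bundle with contractible total space. For paracompact Hausdorff $X$, the map $\kappa:[X,\sE]\to\check H^3(X;\bbZ)$ is a bijection, and $\kappa(\omega)$ determines the bundle $\omega^*Z$ up to isomorphism.
\end{proposition}

\begin{proof}
The group $\Gamma$ acts continuously on $Z$, and simply transitively on each fiber. The element relating two points of a fiber depends continuously on them, by Lemma \ref{lem:intertwiner}. Frames for the identity family of $\sE$ have continuous rays, so a choice of phases gives local sections. Hence $Z$ is a principal bundle.

For an irreducible $\pi^R$, let $\phi$ be the state of $\Omega_R$. With $\beta$ as in Theorem \ref{thm:powers},
\[
\pi^R=\Ad(V)\circ\pi_R^0\circ\beta_{\phi,1}
\]
for a unique unitary $V$ fixing $\Omega_R$. By Lemma \ref{lem:intertwiner}, $V$ is continuous in $\pi^R$. Deforming $\beta_{\phi,1}$ to $\beta_{\phi,0}$ and contracting $\Un(\cH_R)$ contracts the space of all $\pi^R$. The same holds for $\pi^L$, so $Z$ is contractible.

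A numerable principal bundle with contractible total space is universal \cite[Theorem 7.5]{Do}. Hence $[X,\sE]\cong\check H^1(X;\Gamma)$, and \eqref{eq:DD} identifies this set with $\check H^3(X;\bbZ)$. The composite is $\kappa$, because $(U,V)\mapsto V$ is a map of central extensions that identifies the two copies of $\Un(1)$.
\end{proof}

In particular, the only nonzero homotopy group of $\sE$ is $\pi_3(\sE)\cong\pi_2(\Gamma)\cong\bbZ$.

\subsection{Removing the Jumps}

Theorem \ref{thm:A}(b) follows from Proposition \ref{prop:universal}, the homotopy invariance of $\kappa$, and the next result.

\begin{proposition}
Every tame family over a paracompact Hausdorff space is tamely homotopic to a regular family.
\end{proposition}

\begin{proof}
Let $\Pi_N$ project onto the finite-dimensional space $\pi^0(\fA_{\Lambda_N})\Omega^0$. Put $k_0=1$ and
\[
k_t=\sum_{N\ge0}t(1-t)^N\Pi_N\qquad(0<t\le\tfrac12).
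\]
For $t>0$ these are injective compact positive contractions, norm-continuous in $t$. As $t\to0$ we have $k_t\to1$ strongly. We also have $\|[k_t,\pi^0(A)]\|\to0$ for all $A$, because $\Pi_N$ commutes with $\pi^0(\fA_{\Lambda_N})$.

Cover $X$ by frames as in Proposition \ref{prop:frames}(a), and take a subordinate partition of unity $(\chi_i)$. In frame $j$, with representation $\pi_x$ and vector $\Omega_x$, define
\[
K_{x,t}=\sum_i\chi_i(x)\,G_{ji,x}k_tG_{ji,x}^*,\qquad\Xi_{x,t}=K_{x,t}\Omega_x.
\]
Each $K_{x,t}$ is an injective positive contraction, so $\Xi_{x,t}\neq0$. The state $\omega_{x,t}$ of the normalized vector does not depend on $j$, and $\omega_{x,0}=\omega_x$.

For $t>0$, the operators $K_{x,t}$ are compact, and they are norm-continuous by Proposition \ref{prop:frames}(b). Therefore \eqref{eq:weak} gives
\[
\|\Xi_{y,s}-\ip{\Omega_x,\Omega_y}\Xi_{x,t}\|\to0\qquad\text{as }(y,s)\to(x,t).
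\]
Since $|\ip{\Omega_x,\Omega_y}|^2>\frac12$ near $x$, the ray of $\Xi$ is continuous. Hence the family is regular for $t>0$.

Now let $(y,s)\to(x,0)$. Then $K_{y,s}\to1$ strongly. The form of the frames also gives $\|[K_{y,s},\pi_y(A)]\|\to0$ for all $A$. By \eqref{eq:weak},
\begin{equation}\label{eq:regularize}
\ip{\Theta,\Xi_{y,s}}=\ip{\Theta,\Omega_x}\ip{\Omega_x,\Omega_y}+o(1)\qquad(\Theta\in\cH).
\end{equation}
In particular, $\|\Xi_{y,s}\|$ stays bounded below. If $A\ge0$ and $\omega_x(A)=0$, then
\[
\|\pi_y(A^{1/2})\Xi_{y,s}\|\le\omega_y(A)^{1/2}+o(1)\to0.
\]
Thus $\omega_{y,s}\to\omega_x$ by (P3). Finally, take in \eqref{eq:regularize} a unit product vector with $|\ip{\Theta,\Omega_x}|^2=\lambda(\omega_x)$. Since $\|\Xi_{y,s}\|\le1$, equation \eqref{eq:frame} gives $\lambda(\omega_{y,s})\ge\lambda(\omega_y)-o(1)$. So the homotopy is tame at $(x,0)$.
\end{proof}

\subsection{An Example at the Threshold}\label{subsec:example}

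The following family is a variant of Hermele's model \cite{WQ}, and we detect its class as in \cite[Section 4.2]{Sp}. Let $D$ be the three-dimensional ball of $2\times2$ density matrices, and put
\[
z_\varrho=\sum_{a=0,1}e_a\otimes\varrho^{1/2}e_a\qquad(\varrho\in D).
\]
On the boundary, $\varrho=\kb w$ and $z_\varrho=\bar w\otimes w$. Let $\Omega_{R,v}$ be obtained from $\Omega_R$ by putting site $v$ in its second basis vector. For $t\ge1$, define an isometry $J^R_t:\bbC^2\to\cH_R$ by
\[
J^R_te_0=\Omega_R,\qquad J_t^Re_1=\sum_{v\ge1}\max(0,1-|t-v|)^{1/2}\,\Omega_{R,v},
\]
and define $J_t^L$ symmetrically. Let $\psi_{\varrho,t}$ be the state of $(J_t^L\otimes J_t^R)z_\varrho$, and let $\psi_{\varrho,\infty}=\omega^0$. This is a family over $D\times[1,\infty]$, with $\lambda(\psi_{\varrho,t})=\|\varrho\|\ge\frac12$ for finite $t$. If $\frac12<\|\varrho\|<1$, then the path $t\mapsto\psi_{\varrho,t}$ is tame but not regular.

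\begin{lemma}\label{lem:generator}
Write $\bbS^3=D\cup D'$ as a union of two balls. A family that equals $\psi_{\varrho,1}$ on $D$ and consists of product states on $D'$ is regular and generates $\pi_3(\sE)$.
\end{lemma}

\begin{proof}
Regularity is clear. Lift the family to $Z$ over $D$ using the representation $\pi^0$. Lift it over $D'$ using Theorem \ref{thm:powers} and the constant vector $\Omega^0$. The clutching function $U_w\otimes V_w$ sends $\Omega^0$ to $J^L_1\bar w\otimes J^R_1w$. Thus $w\mapsto\bbC V_w\Omega_R$ is a linear embedding $\bbC\mathbb P^1\to\mathbb P\cH_R$. The homomorphism
\[
\bbZ\cong\pi_3(\sE)\cong\pi_2(\Gamma)\longrightarrow\pi_2(\mathbb P\cH_R)\cong\bbZ
\]
therefore sends our class to a generator, so the class is itself a generator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(c)]
By Theorem \ref{thm:powers}, the space of pure product states has a contraction. For $\varrho\in\partial D$ the states $\psi_{\varrho,t}$ are product states. Applying the contraction to them extends $\psi$ over the cone $D'$, continuously in $t\in[1,\infty]$. We obtain a homotopy of families over $\bbS^3$ along which $S\le\log2$. At $t=1$ it is a generator, by Lemma \ref{lem:generator}. At $t=\infty$ it consists of product states, and the contraction deforms it to a constant with $S=0$.
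\end{proof}

\section{Families of Gapped Ground States}\label{sec:gapped}

We show that $(\Phi,\omega)\mapsto\omega$ is a continuous map $\sQ\to\sE$ with a continuous section. This is the equivalence of (b) and (c) in Theorem \ref{thm:B}.

\subsection{Gapped Families Are Regular}

For finite-range interactions the split property is due to Matsui \cite{Ma}, building on Hastings \cite{Ha}. We include a proof that covers all of $\sQ$. Its first step is a qualitative form of Hastings' factorization of the ground state projection; compare \cite{Uk}.

\begin{lemma}\label{lem:split}
If $(\Phi,\omega)\in\sQ$, then $\omega$ is split. Moreover, $H^\circ=H_L\otimes1+1\otimes H_R$ with $H_L$ and $H_R$ self-adjoint and bounded below.
\end{lemma}

\begin{proof}
In the GNS representation, $\mathfrak M_L=\pi(\fA_L)''$ and $\mathfrak M_R=\pi(\fA_R)''$ are commuting hyperfinite factors. Each is normalized by $e^{itH^\circ}$, and $H^\circ$ is bounded below. By the Borchers--Arveson theorem \cite[Theorem 3.2.46]{BR}, the two induced automorphism groups are implemented by semibounded operators $H_L,H_R$ affiliated with the factors. After adding a constant to $H_L$, irreducibility gives $e^{itH^\circ}=e^{itH_L}e^{itH_R}$.

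Let $\mathfrak C=C^*(\mathfrak M_L,\mathfrak M_R)$. For large $a$,
\[
(H^\circ+a)^{-1}=\int_0^\infty e^{-ta}e^{-tH_L}e^{-tH_R}\,dt\in\mathfrak C.
\]
A Neumann series gives $(H+a)^{-1}\in\mathfrak C$, and the gap gives $\kb\Omega\in\mathfrak C$. Since $\mathfrak M_L$ is a semidiscrete factor, $AB\mapsto A\otimes B$ extends to an isomorphism $\mathfrak C\cong\mathfrak M_L\otimes_{\min}\mathfrak M_R$ \cite{EL}. The image $p$ of $\kb\Omega$ is nonzero and satisfies $p(\mathfrak M_L\otimes_{\min}\mathfrak M_R)p=\bbC p$. So $p$ is a minimal projection in the von Neumann tensor product, and both factors are of type I. Hence $\pi$ is a product of irreducible representations.
\end{proof}

\begin{proposition}\label{prop:continuous}
The map $\sQ\to\sE$ is continuous.
\end{proposition}

\begin{proof}
Since $\sQ$ is metrizable, we consider a sequence $(\Phi_n,\omega_n)\to(\Phi,\omega)$. Let $A_n\in\fA_L$ and $B_n\in\fA_R$ be \emph{central} sequences of contractions, meaning that their commutators with each fixed element tend to zero. We first show that
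\begin{equation}\label{eq:cluster}
C_n:=\omega_n(A_nB_n)-\omega_n(A_n)\omega_n(B_n)\longrightarrow0,
\end{equation}
by the method of the clustering theorem \cite{HK,NS}. Put $h_n(t)=\omega_n([A_n,\tau_t^{\Phi_n}(B_n)])$. Since $\tau^\circ_{n,t}(B_n)$ commutes with $A_n$, Duhamel's formula gives
\[
|h_n(t)|\le2\int_{-|t|}^{|t|}\|[\tau^\circ_{n,s}(W_n),B_n]\|\,ds .
\]
For each $s$ the sequence $\tau_{n,s}^\circ(W_n)$ converges. Hence $h_n(t)\to0$ for each $t$, and $|h_n(t)|\le\min(2,c|t|)$ with $c$ independent of $n$. For $E=0$ or $|E|\ge1$,
\[
\lim_{\eps\downarrow0}\frac1{\pi i}\int_{|t|>\eps}e^{itE}\,\frac{\sin t}{t^2}\,dt=\operatorname{sgn}E,
\]
and the truncated integrals are uniformly bounded. The spectral theorem and the gap therefore give $2C_n=(\pi i)^{-1}\int h_n(t)\,t^{-2}\sin t\,dt$. Dominated convergence proves \eqref{eq:cluster}.

Choose $\gamma=\Ad(Y)\circ(\alpha\otimes\beta)$ with $\omega\circ\gamma=\omega^0$. Inner automorphisms fix central sequences asymptotically, so $\psi_n=\omega_n\circ\gamma$ also satisfies \eqref{eq:cluster}. By Lemma \ref{lem:key}, it suffices to prove that $\lambda(\psi_n)\to1$. Choose $N_n\to\infty$ with $\psi_n(P_{N_n})\to1$, and put $\psi'_n=P_{N_n}\cdot\psi_n$. Then $\|\psi_n-\psi_n'\|\to0$, so $\lambda(\psi_n)-\lambda(\psi_n')\to0$. The state $\psi_n'$ is the vacuum on $\Lambda_{N_n}$ tensored with a split state of the remaining sites.

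Suppose that $\lambda(\psi'_n)\le1-\eps$ along a subsequence, where $0<\eps\le\frac13$. Then some partial sum $p$ of the Schmidt weights lies in $[\eps,1-\eps]$. The projections onto the corresponding left and right Schmidt vectors of the remaining sites have connected correlation $p-p^2\ge\eps(1-\eps)$. By Kaplansky's theorem they are strong limits of contractions in $\fA_L$ and $\fA_R$ supported outside $\Lambda_{N_n}$. This produces central sequences that violate \eqref{eq:cluster}.
\end{proof}

\subsection{Parent Interactions}

\begin{proposition}
The map $\sQ\to\sE$ has a continuous section and is a homotopy equivalence.
\end{proposition}

\begin{proof}
Condition \eqref{eq:gap} is convex in $\Phi$. So local sections can be glued by a partition of unity, and linear interpolation shows that a global section is a homotopy inverse. By Proposition \ref{prop:data}, we may work on an open set where $\omega=\omega^0\circ\gamma^{-1}$. Here $\gamma=(\alpha\otimes\beta)\circ\Ad(Y)$, with $\alpha,\beta$ strongly continuous and $Y$ norm-continuous in $\omega$.

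Let $\bbE_J$ be the trace-preserving conditional expectation onto $\fA_J$. We choose continuous functions $1=\nu_0<\nu_1<\cdots$ of $\omega$, with $\nu_{k+1}\ge\nu_k+1$, and define
\[
h_k=\gamma\Big(1-\prod_v\big(1-f_k(v)q_v\big)\Big),\qquad f_k(v)=\max\big(0,1-\dist(v,[\nu_k,\nu_{k+1}])\big).
\]
Each $h_k$ is a norm-continuous positive contraction with $\omega(h_k)=0$. We take $\nu_{k+1}$ so large that
\begin{align*}
\|\gamma(B)-\bbE_{(\nu_k,\infty)}\gamma(B)\|&\le2^{-k-2}&&\text{for all contractions }B\in\fA_{(\nu_{k+1}-1,\infty)},\\
\|h_{k-1}-\bbE_{(-\infty,\nu_{k+1})}h_{k-1}\|&\le2^{-k-2}&&\text{if }k\ge1.
\end{align*}
This is possible by Lemma \ref{lem:pou}(b). For the first line, note that $\bbE_{(\nu_k,\infty)}$ acts on $\fA_R$ by averaging over the unitaries $V$ of $\fA_{[1,\nu_k]}$. Hence, for a contraction $B\in\fA_{(M,\infty)}$, the left side is at most
\[
4\dist(Y,\fA_{\Lambda_M})+2\sup_V\dist(\beta^{-1}(V),\fA_{\Lambda_M}),
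\]
which is eventually small.

It follows that for $k\ge1$, the element $h_k$ is at distance less than $2^{-k}$ from a self-adjoint contraction supported in $(\nu_{k-1},\nu_{k+2})$. Let $\mathcal L$ be the Banach space of interactions with $\sum_I\|\Psi(I)\|<\infty$, and let $\Sigma:\mathcal L\to\fA_{\rm sa}$ be the sum. Lemma \ref{lem:pou}(a) gives continuous $\Psi_k$ in the unit ball of $\mathcal L$, supported in $(\nu_{k-1},\nu_{k+2})$, with $\|h_k-\Sigma\Psi_k\|<2^{-k}$. The surjection $\Sigma$ has a continuous right inverse $\sigma$, by the Bartle--Graves theorem \cite{Mi}. Put
\[
\Phi^R=\sum_{k\ge1}\Psi_k+\sigma\Big(h_0+\sum_{k\ge1}(h_k-\Sigma\Psi_k)\Big).
\]
A site $v$ lies in at most three of the intervals $(\nu_{k-1},\nu_{k+2})$, and only in those with $k\le v$. Thus $\|\Phi^R\|<\infty$, and $\Phi^R$ is continuous in each seminorm. On local elements its derivation is $i\sum_k[h_k,\cdot\,]$.

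Construct $\Phi^L$ symmetrically and let $\Phi=\Phi^L+\Phi^R$. For every $N$, some finite sum of the $h_k$ from the two halves dominates $\gamma(1-P_N)$. Summing over both halves and using $\omega(h_k)=0$, we get
\[
-i\,\omega(A^*\delta_\Phi(A))=\sum\omega(A^*h_kA)\ge\omega(A^*A)-\omega(A^*\gamma(P_N)A).
\]
The last term tends to $|\omega(A)|^2$ as $N\to\infty$, because $\pi^0(P_N)\to\kb{\Omega^0}$ strongly. This proves \eqref{eq:gap}.
\end{proof}

\section{The Classification of Finite-Range Systems}\label{sec:finite}

The parent interactions above have no uniform range, so Theorem \ref{thm:C} needs another argument. We show that a system with trivial class can be cut in two by a local change, and that a system on a half chain can be pushed off to infinity.

In this section $X$ is compact Hausdorff, the on-site dimension is constant, and all systems have finite range. Two interactions with the same derivation are joined by a linear homotopy, so we need not track the interval to which a term is assigned.

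\subsection{Cutting a System}

\begin{proposition}\label{prop:cut}
A system with $\kappa=0$ is homotopic to the sum of a system on the left half and a system on the right half. Apart from an overall rescaling, the homotopy changes only terms inside a fixed finite interval.
\end{proposition}

\begin{proof}
\emph{Step 1: a path of vectors.} By Proposition \ref{prop:universal}, the ground states lift to a continuous map $(\pi_x^L,\pi_x^R,\Omega_x)$ into $Z$. The identity
\[
e^{itH_x}\pi_x(A)\Omega_x=\pi_x(\tau_t^{\Phi_x}(A))\Omega_x
\]
shows that $H_x$ is continuous in the strong resolvent sense. So is $H_x+\pi_x(V_x)$ for any continuous self-adjoint $V:X\to\fA$. This applies in particular to $H_x^\circ$, which is uniformly bounded below.

Let $\Omega_{x,t}$, $1\le t\le2$, be a homotopy from $\Omega_x$ to $\Omega^0$ in the unit sphere. Let $\Theta_{x,t}$ be the normalization of
\[
e^{-tH_x^\circ}\Omega_x\quad(0\le t\le1),\qquad e^{-H_x^\circ}\Omega_{x,t}\quad(1\le t\le2).
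\]
Since $H_x^\circ\Omega_x=-\pi_x(W_x)\Omega_x$, both $\Theta_{x,t}$ and $H_x\Theta_{x,t}$ are continuous. We have $\Theta_{x,0}=\Omega_x$, and $\Theta_{x,2}$ is a product vector by Lemma \ref{lem:split}.

\emph{Step 2: lowering the energy.} Fix $(x,t)$, and suppress it and $\pi_x$ from the notation. We claim that $\ip{\Theta,YHY^*\Theta}$ can be made arbitrarily small with a local unitary $Y$. Choose a self-adjoint $T$, supported on the span of $\Omega$ and $\Theta$, with $e^{iT}\Omega=\Theta$. Then $T'=i[H,T]$ is bounded, and
\[
T=\int_0^\infty e^{-s}e^{isH}(T-T')e^{-isH}\,ds.
\]
Choose a bounded self-adjoint sequence $B_j\in\fA$ converging strongly to $T-T'$, and put $K_j=\int_0^\infty e^{-s}\tau_s^\Phi(B_j)\,ds$. Then $K_j\to T$ strongly, and the generator of $\tau^\Phi$ sends $K_j$ to the bounded sequence $K_j-B_j$. The local algebra is a core, so we may replace the $K_j$ by local self-adjoint elements with $K_j\to T$ and $\delta_\Phi(K_j)$ bounded. The vectors $\Xi_j=e^{-iK_j}\Theta$ converge to $\Omega$, and $\|H\Xi_j\|\le\|H\Theta\|+\|\delta_\Phi(K_j)\|$. Therefore
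\[
\ip{\Xi_j,H\Xi_j}=\ip{\Xi_j-\Omega,H\Xi_j}\to0.
\]

\emph{Step 3: gluing.} Call a self-adjoint operator $H'$ \emph{$\eps$-adapted} to $\Theta$ if
\[
\ip{\Theta,H'\Theta}\le\eps\qquad\text{and}\qquad H'\ge1-\kb\Theta-\eps.
\]
This condition is convex. Take $\eps=\frac1{12}$. For a fixed local unitary $Y$ we have $YH_xY^*=H_x-iY\delta_{\Phi_x}(Y^*)$. The correction is continuous in $x$ and supported in a fixed finite interval. By Step 2, the open sets
\[
\{(x,t):\ip{\Theta_{x,t},YH_xY^*\Theta_{x,t}}<\eps^2\}
\]
cover $X\times[0,2]$. On such a set, the bound $YH_xY^*\ge1-\kb{Y\Omega_x}$ implies that $\kb{Y\Omega_x}$ is within $\eps$ of $\kb{\Theta_{x,t}}$. Hence $YH_xY^*$ is $\eps$-adapted there. A finite partition of unity now gives a continuous self-adjoint $V_{x,t}\in\fA_{\Lambda_N}$, with $N$ fixed, such that $H_x+V_{x,t}$ is $\eps$-adapted to $\Theta_{x,t}$.

\emph{Step 4: decoupling.} We use a partial average, as in \cite[Section 2]{AKS}. At $t=2$, write $\Theta=\xi\otimes\eta$, with states $\phi$ and $\psi$. Write $H'=H_x+V_{x,2}=H_x^\circ+V'$, where $V'$ is local. Define
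\[
H''=H_x^\circ+(\id\otimes\psi)(V')+(\phi\otimes\id)(V')-(\phi\otimes\psi)(V').
\]
The added terms are local and continuous in $x$, and none crosses the cut. Let $h_L$ and $h_R$ be the compressions of $H'$ to $\cH_L\otimes\eta$ and $\xi\otimes\cH_R$. By Lemma \ref{lem:split},
\[
H''=h_L\otimes1+1\otimes h_R-\ip{\Theta,H'\Theta}.
\]
Since $h_L\ge1-\kb\xi-\eps$ and $h_R\ge1-\kb\eta-\eps$, the operator $H''$ is $3\eps$-adapted to $\Theta$.

Now pass linearly from $H_x$ to $H_x+V_{x,0}$, follow $H_x+V_{x,t}$, and pass linearly to $H''$. Each operator on this path is $\frac14$-adapted to a unit vector. By the min-max principle, it has one simple eigenvalue at most $\frac14$, and the rest of its spectrum lies in $[\frac34,\infty)$. Its ground state projection is a fixed bounded continuous function of the operator, so the ground states vary continuously. If we begin by doubling the interaction, then \eqref{eq:gap} holds throughout. Finally, $H''$ is a sum of a left and a right operator, so its ground state is a product. Each factor satisfies \eqref{eq:gap} on its own half.
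\end{proof}

\subsection{Bringing In Vacuum Sites}

A \emph{vacuum site} is a decoupled site with on-site term $q_v$, in its first basis vector. The next lemma creates such sites inside the given chain. It plays the role of the Eilenberg swindle in \cite{Ku}.

\begin{lemma}\label{lem:slide}
\begin{enumerate}
\item[(a)] The homotopy class of a system is unchanged if its right half is spread over one residue class modulo $3$ of the sites $v\ge1$, with vacuum sites in the other two classes.
\item[(b)] Every system on a half chain is homotopic to the constant system of vacuum sites.
\end{enumerate}
\end{lemma}

\begin{proof}
For a system $\mathsf F$, let $\mathsf F^{(v)}$ be obtained by moving all sites $u\ge v$ one step to the right and placing a vacuum site at $v$. The swap of sites $v$ and $v+1$ turns $\mathsf F^{(v+1)}$ into $\mathsf F^{(v)}$. Conjugation by a path of two-site unitaries, from the identity to the swap, is a homotopy that preserves \eqref{eq:gap}. It changes only terms within a bounded distance of $v$. Fit the homotopies
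\[
\cdots\longrightarrow\mathsf F^{(v+2)}\longrightarrow\mathsf F^{(v+1)}\longrightarrow\mathsf F^{(v)}
\]
into the time interval $(0,1]$. Each fixed term and each fixed local expectation agrees with that of $\mathsf F$ at small times. So we obtain a homotopy from $\mathsf F$ to $\mathsf F^{(v)}$.

Now insert vacuum sites successively at $v_1<v_2<\cdots$, during the time interval $[0,1)$. Each term and each local expectation is eventually constant, so the homotopy extends to time $1$. For (a), let $v_j$ enumerate the two unused classes. For (b), take $v_j=j$. In both cases an original term never straddles more than a bounded number of inserted sites, and at most one swap is in progress at a time. Thus range and norm stay bounded.
\end{proof}

\subsection{Completeness}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The class is defined and homotopy invariant by Proposition \ref{prop:continuous}.

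\emph{Injectivity.} Let $\mathsf F$ and $\mathsf F'$ have the same class. Call their half chains $L,R$ and $L',R'$. By Proposition \ref{prop:universal}, the two families of ground states have local lifts to $Z$ with the same $\Gamma$-valued transition functions $G_{ij}$. As an auxiliary device, stack $\mathsf F$ with the mirror image of $\mathsf F'$. The left half of this chain consists of $L$ and $R'$, and the right half of $L'$ and $R$. The tensor products of the local lifts are frames for it. Their right-hand representations act on $\cH_L\otimes\cH_R$ and are intertwined by the unitaries $G_{ij}$ themselves. These form a unitary cocycle, so the stack has $\kappa=0$.

Proposition \ref{prop:cut} deforms the stack into the sum of a system $\mathsf G$ on $L\cup R'$ and a system $\mathsf G'$ on $L'\cup R$. Apart from rescaling, it changes only terms near the four endpoints. This homotopy therefore remains of finite range in the following arrangement on the original chain. Put $L$ on the sites $v\le0$. Put $R$, $L'$ and $R'$ on the three residue classes of the sites $v\ge1$, each with its endpoint nearest the origin.

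At the start, $\mathsf F'$ occupies two of these classes, which together form a half chain. By Lemma \ref{lem:slide}(b) it can be deformed to vacuum sites, and by Lemma \ref{lem:slide}(a) the result is homotopic to $\mathsf F$. At the end, the same reasoning removes $\mathsf G'$ and leaves $\mathsf G$, regarded as a chain with left half $L$ and right half $R'$. Hence $\mathsf F\simeq\mathsf G$. Putting $R'$ on the sites $v\ge1$ and the other three half chains on the sites $v\le0$ gives $\mathsf F'\simeq\mathsf G$ in the same way.

\emph{Surjectivity.} We first realize the generator over $\bbS^3=D\cup D'$. Over $D$, take the term $1-\kb{z_\varrho}$ on the sites $0$ and $1$, and vacuum sites elsewhere. The ground state is $\psi_{\varrho,1}$. On a collar of $\partial D$ in $D'$, deform this term linearly to
\[
(1-\kb{\bar w})\otimes1+1\otimes(1-\kb w),
\]
which has the same ground state. Fill in the rest of $D'$ by applying Lemma \ref{lem:slide}(b) to each half. The ground states over $D'$ are products, so Lemma \ref{lem:generator} applies.

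Let $\sQ_\infty$ be the colimit of the closed inclusions $\sQ_m\subset\sQ_{m+1}$. Each compact subset lies in some $\sQ_m$, so systems over compact spaces are exactly the continuous maps into $\sQ_\infty$. Injectivity, applied to spheres, shows that $\sQ_\infty$ is path-connected and that $\sQ_\infty\to\sE$ is injective on homotopy groups. The example shows that it is surjective on $\pi_3$. Hence it is a weak homotopy equivalence, and every class over a finite complex is realized. Finally, every \v{C}ech class on a compact Hausdorff space is pulled back from the nerve of a finite cover.
\end{proof}

\end{document}
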